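\documentclass[11pt]{article}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\ind}{\mathbf1}
\newcommand{\T}{\mathsf T}
\newcommand{\F}{\mathsf F}
\title{Every Pattern of Large Rank Is an Obstruction to Polynomial Removal for Ordered Binary Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that polynomial induced ordered removal fails for every binary
pattern whose rank exceeds an absolute constant. Each such pattern has
hosts at distance $\epsilon$ with copy density
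$\exp(-\Omega(\epsilon^{-1/2}))$. It follows that only finitely many
patterns with distinct rows and distinct columns have a polynomial removal
bound, and that the number of $k\times k$ patterns having one is
$2^{\Theta(k)}$. We also prove a lower bound for arbitrary algorithms. If
the VC-dimension of the pattern exceeds an absolute constant, as it does
for almost all patterns, then every tester needs
$\exp(\Omega(\epsilon^{-1/4}))$ queries, even if it is adaptive and has
two-sided error. Both results come from one construction, which embeds a
tree-like system of local constraints in the condition of avoiding a
given pattern.
\end{abstract}

\section{Introduction and main results}
Let $H$ be a binary $k\times\ell$ matrix, the \emph{pattern}, and let $A$
be a binary $n_1\times n_2$ matrix, the \emph{host}. A \emph{copy} of $H$
consists of $k$ rows and $\ell$ columns of $A$ which, in their inherited
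orders, display exactly $H$. Let $N_H(A)$ count the copies, and let
$D_H(A)$ be the least number of cells that must be changed to leave no
copy. Put
\[
 \delta_H(A)=\frac{N_H(A)}{n_1^kn_2^\ell},\qquad
 \dist_H(A)=\frac{D_H(A)}{n_1n_2}.
\]
The pattern has a \emph{polynomial removal bound} if there are
$\gamma,C>0$ such that
\begin{equation}\label{eq:removal}
 \delta_H(A)\ge\gamma\,\dist_H(A)^C
\end{equation}
for all square $A$. An \emph{$\epsilon$-tester} for $H$ is a randomized
algorithm that knows the order of a square matrix $A$ and queries its
entries. With probability at least $2/3$ in each case, it must accept if
$A$ is $H$-free and reject if $\dist_H(A)\ge\epsilon$. Its queries may be
adaptive. The bound \eqref{eq:removal} gives a tester with polynomially
many queries.

Alon, Fischer and Newman \cite{AFN} found polynomial testers when the row
and column orders are ignored, and raised the ordered problem. A
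qualitative ordered removal lemma is proved in \cite{ABF}. The conjecture
that \eqref{eq:removal} always holds (see \cite{ABE,GS}) was refuted in
\cite{OAI} by a $66\times66$ pattern, and Wang \cite{Wang} then found a
$4\times4$ obstruction. Both patterns were designed together with their
hosts. These examples leave two questions. Which patterns have a
polynomial removal bound? And can an algorithm that chooses its queries
freely still test every pattern in polynomially many queries?

We answer the first question for all patterns outside a class of bounded
rank.

\begin{theorem}[Main theorem]\label{thm:main}
There is an absolute constant $r_0$ with the following property. For every
binary $k\times\ell$ pattern $H$ with at least $r_0$ distinct rows there
is $\gamma>0$ such that, for every $h\ge1$, there are arbitrarily large
square matrices $A$ with
\[
 \dist_H(A)\ge\gamma h^{-2},\qquad \delta_H(A)\le k\ell\,2^{-h}.
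\]
\end{theorem}

This covers, for instance, all sufficiently large permutation matrices,
triangular staircases and Hadamard patterns. The second question has a
negative answer. The \emph{VC-dimension} of $H$ is the largest number of
rows on which the columns of $H$ display all binary vectors.

\begin{theorem}[Arbitrary testers]\label{thm:test}
There is an absolute constant $d_0$ with the following property. For every
binary pattern $H$ of VC-dimension at least $d_0$ there is $\gamma>0$ such
that, for every sufficiently small $\epsilon>0$, there are arbitrarily
large $n$ for which every $\epsilon$-tester for $H$ on $n\times n$
matrices makes at least $\exp(\gamma\epsilon^{-1/4})$ queries.
\end{theorem}

\begin{corollary}[Easy patterns are exceptional]\label{cor:rare}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},itemsep=0pt]
\item No pattern of rank at least $r_0$, over any field, has a polynomial
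removal bound.
\item Only finitely many patterns with pairwise distinct rows and pairwise
distinct columns have a polynomial removal bound.
\item The number of $k\times k$ patterns with a polynomial removal bound
is $2^{\Theta(k)}$.
\item Theorem~\ref{thm:test} applies to all but a $2^{-\Omega(k^2)}$
fraction of the $k\times k$ patterns.
\end{enumerate}
\end{corollary}
\begin{proof}
Since $h^{2C}2^{-h}\to0$ for every $C$, Theorem~\ref{thm:main} shows that
a pattern satisfying \eqref{eq:removal} has fewer than $r_0$ distinct
rows. It then has rank less than $r_0$ and at most $2^{r_0}$ distinct
columns, which gives (i) and (ii). There are at most $2^{r_0k}r_0^k$ such
$k\times k$ patterns. Conversely, every finite family of binary matrices
closed under row permutations has a polynomial removal bound
\cite[Theorem~1.5]{ABE}. This applies to each of the $2^k$ patterns whose
rows are all equal, and proves (iii). For (iv), a random $k\times k$
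matrix has $\Omega(k^2)$ disjoint blocks of size $d_0\times2^{d_0}$. Each
of them independently displays all vectors with a fixed positive
probability.
\end{proof}

Section~\ref{sec:host} turns a system of small forbidden configurations
into a host for a given pattern. Section~\ref{sec:distance} bounds the
distance of this host, and Section~\ref{sec:copies} locates all its
copies. We apply the construction to one system in
Section~\ref{sec:count}, proving Theorem~\ref{thm:main}, and to a second
system in Section~\ref{sec:test}, proving Theorem~\ref{thm:test}.
Appendix~\ref{app:context} gives context and states what remains open.

Several ideas come from \cite{OAI} and were developed in \cite{Wang}:
propagation along a binary tree, marker modes, the cellwise sampling
argument, and the counting of traces on tree positions. The new
ingredients are the embedding in a pattern that we do not get to choose,
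and the hidden matching that defeats adaptive testers.

\section{The host construction}\label{sec:host}
A \emph{line} is a row or a column. A pattern is \emph{reduced} if no two
consecutive rows and no two consecutive columns are equal. Such patterns
are called unfoldable in \cite{ABE}. We construct hosts for reduced
patterns; Lemma~\ref{lem:blowup} will remove this restriction. Throughout,
\[
 m=2^h,\qquad Z=\{0,\dots,m-1\},\qquad c=2^{28}.
\]

\subsection{Clause systems}
A \emph{clause system} consists of the following data.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item Finitely many \emph{row nodes} and \emph{column nodes}. A node $\nu$
has $m$ lines $(\nu,w)$, where $w\in Z$ is the \emph{index}. The row lines
are linearly ordered, and so are the column lines. Different nodes may
interleave.
\item A list of \emph{clauses}. A clause $g$ names one or two row nodes
and one or two column nodes, in a specified order, and a forbidden binary
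matrix $P_g$ of the corresponding shape. A row node and a column node are
\emph{linked} if some clause contains both.
\item One or two \emph{modes} for each clause. A mode takes a subset of
the lines of each node of the clause.
\item A \emph{value} in $\{0,1\}$ for every cell whose row and column lie
in linked nodes.
\end{enumerate}
We always require the following tree condition.
\begin{enumerate}[label=(T)]
\item Every node lies in at least one and at most ten clauses. Every
clause shares at most one row node and at most one column node with the
union of the clauses preceding it.
\end{enumerate}
A mode of $g$ is \emph{sound} if the matrix of values on all its lines
contains no copy of $P_g$. Here it does not matter which node supplies
which line of the copy. The system is \emph{contradictory} if the
following two conditions hold.
\begin{enumerate}[label=(C\arabic*),itemsep=1pt]
\item Under any assignment of one bit to each linked pair of nodes, some
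clause $g$ displays $P_g$ on its nodes.
\item One line can be chosen at random from each node, each choice being
uniform on its node, so that the following always holds. For every clause,
the chosen lines lie in one of its modes and occur in the specified order.
\end{enumerate}
Two lines of a node are in the same \emph{class} if they lie in the same
modes. By (T), a node has at most $2^{20}$ classes and is linked to at
most $20$ nodes.

\subsection{Frames and placements}
A \emph{frame} in $H$ consists of rows $a_1<\dots<a_s$ and columns
$b_1<\dots<b_s$, with $s>c$, such that
\begin{equation}\label{eq:frame}
 H(a_p,b_q)=1\qquad\text{whenever }p\le c\text{ or }q>s-c.
\end{equation}
Its \emph{window} is the submatrix on all rows from $a_1$ to $a_s$ and all
columns from $b_1$ to $b_s$. A window line is \emph{null} if it is zero
throughout the window. Two non-null window rows are \emph{neighbours} if
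every row strictly between them is null. Two window rows are \emph{far}
if at least $c$ frame rows lie strictly between them. We use the same
terms for columns.

Let $P$ have at most two rows and at most two columns. A \emph{placement}
of $P$ is a copy of $P$ in the window with the following properties.
\begin{itemize}[itemsep=0pt]
\item If it has two rows, they are neighbours; likewise for columns.
\item Each of its rows has a one in a window column far from all its
columns.
\item Each of its columns has a one in a window row far from all its rows.
\end{itemize}

\begin{lemma}[Finding a transition]\label{lem:transition}
Let $J_1,J_2$ be intervals of window columns with at least $2c$ frame
columns strictly between them. For $q=1,2$ let $S_q\subseteq J_q$, and let
$\sigma_q(i)\in\{0,1\}$ be the parity of $\sum_{j\in S_q}H(i,j)$. Suppose
that non-null window rows $y,z$ satisfy
\[
 \sigma_1(y)\sigma_2(y)=1,\qquad \sigma_1(z)\sigma_2(z)=0.
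\]
Then there are $q$ and neighbours $i,i'$ between $y$ and $z$ inclusive,
with $i$ on the side of $y$, such that $\sigma_q(i)=1$ and
$\sigma_q(i')=0$, and each of $i,i'$ has a one in a window column far from
all of $J_q$. The same holds with the axes interchanged.
\end{lemma}
\begin{proof}
Walk from $y$ to $z$ through the non-null rows. Let $i'$ be the first row
with $\sigma_1\sigma_2=0$, and let $i$ be the row visited before it. Row
$i$ has ones in both $J_1$ and $J_2$, so it is suitable for either $q$. If
$\sigma_{3-q}(i')=1$ for some $q$, take that $q$. Otherwise both parities
of $i'$ vanish. Choose a window column in which $i'$ has a one. Every
window column is far from all of $J_1$ or from all of $J_2$, and we choose
$q$ accordingly.
\end{proof}

Call a window row \emph{interior} if it is far from $a_1$, and a window
column \emph{interior} if it is far from $b_s$. Every frame column has a
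one in row $a_1$, and every frame row has a one in column $b_s$. This
gives two sources of placements.
\begin{enumerate}[label=(P\arabic*),itemsep=1pt]
\item The cell of an interior frame row and an interior frame column is a
placement of its entry.
\item Apply Lemma~\ref{lem:transition} with $J_q=S_q$ a single frame
column and with $y,z$ interior. The result is a placement of the
nonconstant $2\times1$ matrix whose one is on the side of $y$.
Interchanging the axes gives placements of $1\times2$ matrices.
\end{enumerate}

\subsection{The blocks and their entries}
Fix a reduced pattern $H$, a frame and a clause system. Suppose that the
$1\times1$ matrix $(1)$ and all the matrices $P_g$ have placements, and
fix one for each. The \emph{core} of $g$ is the smallest rectangle of
consecutive lines of $H$ containing its placement. Each node of $g$ has a
\emph{role} in $g$, namely the corresponding line of the placement. We
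build the host $A$ in three steps.

\paragraph{Central lines.}
Begin with the lines of the system. For each null row in the core of a
clause $g$, add to $g$ a new row node with that role, called a
\emph{spacer}. Let $\nu$ be the first row node of $g$. The spacer lines of
index $w$ are inserted after $(\nu,w)$ and before the next system line, in
the order of their roles. Add column spacers in the same way.

For each pair consisting of a row node and a column node of $g$, at least
one of them a spacer, append a \emph{zero clause} to the list. It names
these two nodes, forbids $(1)$, and has a single mode containing all their
lines. Its core is the placement of $(1)$. The sharing condition in (T)
still holds. Spacer lines lie only in the modes of zero clauses, and each
spacer counts as one class.

System lines and spacer lines are called \emph{central}. A cell between
central lines has its system value if it has one, and is zero otherwise.
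In particular, the modes of zero clauses are sound.

\paragraph{Marker lines.}
Let $\mu$ be a mode of a clause $g$, possibly a zero clause. For each
window line outside the core of $g$, add a \emph{marker block} of $m$
lines with that role. The row blocks of $\mu$ with roles above the core
form its \emph{top group}. This group is an interval preceding all central
rows, with its blocks in the order of their roles. Similarly the
\emph{bottom group} is an interval following the central rows, and the
\emph{left} and \emph{right groups} are intervals on either side of the
central columns. The groups of different modes are arranged in any fixed
order.

Central lines and marker lines are called \emph{inner}. The \emph{lines
of $\mu$} are its marker lines together with the central lines that it
takes. A cell between two lines of $\mu$, at least one of them a marker,
has the entry of $H$ given by their roles. All other cells between a
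marker line and an inner line are zero. Thus
\begin{equation}\label{eq:attach}
 \text{an inner line with a one against a marker line of $\mu$ is a line of $\mu$.}
\end{equation}

\paragraph{Outer lines.}
Let $i$ be a row of $H$ outside the window. We choose an integer $f_i$ for
each column node and each marker column block, and a half-integer
$\theta_i(g)$ for each clause. We require that, for every column node or
marker column block having a role $j$ in $g$,
\begin{equation}\label{eq:potential}
 f_i>\theta_i(g)\quad\Longleftrightarrow\quad H(i,j)=1.
\end{equation}
To do so, run through the list of clauses. When $g$ is reached, at most one
of its column nodes already has a value $f_i$. Choose $\theta_i(g)$ to suit
that node, and then assign the remaining values.

For each clause $g$, add an \emph{outer block} of $m$ rows with role $i$.
Its entry in an inner column is $\ind[f_i>\theta_i(g)]$, where $f_i$ is
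evaluated at the node or block of that column. Outer columns are defined
symmetrically. An outer row of role $i$ and an outer column of role $j$
meet in the entry $H(i,j)$.

The outer rows of role $i$ form an interval $O_i$. These intervals lie
above or below the inner rows, according to the position of $i$, and in
the order of $i$. The supports of the rows in $O_i$ are nested. Hence we
can sort $O_i$ so that every column is nondecreasing on it, or so that
every column is nonincreasing on it. Let $i^*$ be the row next to $i$ in
the direction of the window. Rows $i$ and $i^*$ differ in some column
because $H$ is reduced. Choose the direction of sorting which excludes the
vertical pair that they display there. Then
\begin{equation}\label{eq:outer}
 \text{no copy of $H$ has both its row $i$ and its row $i^*$ in $O_i$.}
\end{equation}
Arrange the outer columns in the same way. This completes $A$.

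\begin{lemma}[Size and constancy]\label{lem:size}
If the system has $G$ clauses, then each axis of $A$ has at least $m$ and
at most $O_H(Gm)$ lines. The lines of one marker block are identical. The
lines of one class agree against every line outside the system nodes
linked to their node.
\end{lemma}
\begin{proof}
There are at most $k\ell G$ zero clauses. Each clause accounts for
$O(k+\ell)$ nodes and blocks, each with $m$ lines. Entries against markers
depend only on roles and on membership in modes. Entries against outer
lines depend only on the node or block. All other entries in question are
zero.
\end{proof}

\section{The edit-distance lower bound}\label{sec:distance}
\subsection{Protected selections}
\begin{proposition}[Distance of the host]\label{prop:distance}
If the system is contradictory, then $D_H(A)\ge m^2$.
\end{proposition}
\begin{proof}
Select system lines as in (C2). From each spacer, select the line inserted
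after the selected line of the corresponding system node. Independently,
select a uniform line from each marker block and each outer block. Every
line of $A$ is selected with probability $1/m$.

Call a cell \emph{protected} if both its lines are selected and at least
one is not central. The choice of a noncentral line is independent of all
other choices, so any given cell is protected with probability at most
$m^{-2}$. Suppose that an $H$-free matrix $B$ differs from $A$ in fewer
than $m^2$ cells. By the union bound, we can fix a selection for which no
protected cell has changed.

For a clause $g$, choose a mode containing its selected system lines; a
zero clause has only one mode. Take the selected lines of the nodes of
$g$, of the marker blocks of this mode, and of the outer blocks of $g$.
There is one line for each line of $H$, and they occur in the correct
order. Every cell outside the core is protected and agrees with $H$. For
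cells on an outer line this follows from \eqref{eq:potential} and the rule
for two outer lines. For cells between a marker and a line of the mode it
holds by definition. A remaining cell lies between a marker and a spacer
of $g$. It is zero, as is the entry of $H$, since that spacer has a null
role. Therefore $B$ must disagree with $H$ inside the core.

For a zero clause, this says that its selected cell is zero in $B$. So for
a system clause $g$, all core cells on a spacer agree with $H$. The
selected system lines of $g$ consequently do not display $P_g$ in $B$.
This holds for every $g$, contrary to (C1).
\end{proof}

\subsection{Square hosts and repeated lines}
The \emph{reduction} of a pattern is obtained by keeping one line from
each run of equal consecutive lines. It is reduced, and it has the same
number of distinct rows and the same VC-dimension as the pattern. For an
$n_1\times n_2$ matrix $A$, let $A^{(\lambda)}$ be the square matrix
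obtained by repeating each row $\lambda n_2$ times and each column
$\lambda n_1$ times.

\begin{lemma}[Blow-up]\label{lem:blowup}
Let $H'$ be the reduction of $H$. If $\lambda$ is sufficiently large in
terms of $H,n_1,n_2$, then
\[
 \delta_H(A^{(\lambda)})\le\delta_{H'}(A),\qquad
 \dist_H(A^{(\lambda)})\ge\tfrac12\dist_{H'}(A).
\]
\end{lemma}
\begin{proof}
A copy of $H$ determines a copy of $H'$. Since $H'$ is reduced, the lines
of this copy come from distinct lines of $A$. Allowing the other lines of
$H$ to be arbitrary gives the first inequality.

For the second, let $B$ be an $H$-free matrix of the same order as
$A^{(\lambda)}$. Put $t=\max(k,\ell)$ and $u=4tn_12^{n_2}$. Sample $u$
distinct random rows from each row block. Next select a uniform column
from each column block, and a uniform row from each sample. Let $B'$ be
the selected $n_1\times n_2$ submatrix of $B$.

The columns of $B$ have at most $2^{un_1}$ restrictions to the sampled
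rows. For large $\lambda$, with probability at least $3/4$, every selected
column shares its restriction with at least $t$ columns of its block.
Similarly, rows have at most $2^{n_2}$ restrictions to the selected
columns. With probability at least $1-n_1t2^{n_2}/u=3/4$, every selected
row shares its restriction with at least $t$ rows of its sample.

If both events occur, then $B$ contains $B'$ with each line repeated $t$
times, so $B'$ is $H'$-free. The expected fraction of cells in which $B'$
differs from $A$ is therefore at least $\frac12\dist_{H'}(A)$. Each
selected cell is uniform in its product of blocks, so this expectation is
the fraction of cells in which $B$ differs from $A^{(\lambda)}$.
\end{proof}

\section{Classification of copies}\label{sec:copies}
We return to the host $A$ of Section~\ref{sec:host}. Call the frame
\emph{separated} if no copy of $H$ in $A$ has eight frame rows in one
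class or eight frame columns in one class.

\begin{proposition}[Every copy violates a clause]\label{prop:copies}
Suppose that the frame is separated. Then every copy of $H$ in $A$
contains a copy of $P_g$ on the central lines of one mode of some system
clause $g$. In particular, if all modes are sound, then $A$ is $H$-free.
\end{proposition}
\begin{proof}
Fix a copy, and identify the lines of $H$ with their images in $A$. Each
step below applies to both axes.

\emph{The window is inner.} By \eqref{eq:outer} and induction on $i$, row
$i+1$ lies after $O_i$ for every $i<a_1$. Thus $a_1$ lies after all the
upper outer rows. Arguing from the bottom shows that $a_s$ precedes all
the lower outer rows.

\emph{Few frame lines are central.} An inner column has ones in the
central rows of at most $20$ nodes. Indeed, a marker column has such ones
only in the row nodes of its clause, a system column only in linked system
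nodes, and a spacer column in none. Every frame row has a one in the inner
column $b_s$. By separation, the number of central frame rows is at most
$7\cdot20\cdot2^{20}<c$. Using $a_1$ in place of $b_s$, fewer than $c$
frame columns are central.

\emph{The frame lies in one mode.} One of $a_1,\dots,a_c$ is now a marker
row, of a mode $\mu$ say. By \eqref{eq:frame} and \eqref{eq:attach}, every
frame column is a line of $\mu$. One of the last $c$ frame columns is a
marker column, and it must be a marker of $\mu$. For the same reason,
every frame row is a line of $\mu$. Let $g$ be the clause of $\mu$. Let
$i_1\le i_2$ and $j_1\le j_2$ be the rows and columns of its placement.

\emph{The placement lies between the groups of $\mu$.} Row $a_1$ is a line
of $\mu$, so it does not precede the top group of $\mu$. A marker block is
an interval of identical rows and $H$ is reduced, so each block contains
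at most one row of the copy. The top group has $i_1-a_1$ blocks. It cannot
contain all the rows from $a_1$ to $i_1$, and hence $i_1$ lies after it.
Symmetrically, $i_2$ precedes the bottom group, and $j_1,j_2$ lie strictly
between the left and right groups.

\emph{Far lines are markers of $\mu$.} Let $e<j_1$ be a window column far
from $j_1$. At least $c$ frame columns lie strictly between $e$ and $j_1$,
so one of them, say $b$, is a marker of $\mu$. It precedes $j_1$, and
therefore lies in the left group. Column $b_1$ is a line of $\mu$
preceding $b$, so it also lies in the left group. This group is an
interval and $b_1\le e<b$, so $e$ is a marker of $\mu$. The same argument
applies to a window column $e>j_2$ far from $j_2$.

\emph{Conclusion.} Each line of the placement has a one against a far
line. That line is not null, so it lies outside the core and is a marker
of $\mu$ by the last step. By \eqref{eq:attach}, every line of the
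placement is a line of $\mu$. These lines lie between the groups of $\mu$,
so they are central, and they display $P_g$. Finally, $g$ is not a zero
clause, because the modes of zero clauses are sound.
\end{proof}

\section{Copy count and distance for patterns of large rank}\label{sec:count}
\subsection{Propagation along a tree}
We describe systems by the symbols $\T$ and $\F$, for true and false,
which will be encoded as bits. On each axis the nodes are divided among
one or two \emph{regions}, which are consecutive intervals. Each line has
a \emph{position} in $Z$, and each region is sorted by increasing or by
decreasing position. By (T), the pairs of nodes on one axis that occur in
a common clause form a forest. Some linear order of the nodes therefore
agrees with the order specified in every clause. We break ties between
positions by this order, and then by the index.

Write $w|d$ for the number formed by the $d$ leading bits of the $h$-bit
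word $w\in Z$. Let $\lo_d(w)$ and $\hi_d(w)$ be the least and greatest
elements of $Z$ with these leading bits.

Let $R$ be a row node and $C$ a column node, each with positions equal to
indices. A \emph{descent to $(R,C)$} is the following collection of nodes
and clauses; it is a one-sided form of the propagation in \cite{OAI}. Put
$R_h=R$ and $C_h=C$. For $0\le d<h$, add nodes $R_d$ and $C_d$ in the
regions of $R$ and $C$. The line $(R_d,v)$ has position $\lo_d(v)$, and
$(C_d,w)$ has position $\hi_d(w)$. In the pairs $(R_d,C_d)$ and
$(R_{d+1},C_d)$, the cell with row index $v$ and column index $w$ is true
exactly when $v|d\ge w|d$. The clauses are
\begin{center}
\begin{tabular}{c|c|c|c}\toprule
Clause&Row nodes&Column nodes&Forbidden matrix\\\midrule
$W_d$&$R_d$&$C_d,\ C_{d-1}$&$(\F\ \ \T)$\\[3pt]
$V_d$&$R_{d-1},\ R_d$&$C_{d-1}$&
 $\left(\begin{smallmatrix}\T\\\F\end{smallmatrix}\right)$\\[3pt]
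$U$&$R_0$&$C_0$&$(\F)$\\\bottomrule
\end{tabular}
\end{center}
listed as $W_h,V_h,\dots,W_1,V_1,U$. The table is for increasing regions.
In a decreasing region, the two nodes and the two forbidden entries are
written in the opposite order. The clause $W_d$ has a mode for each bit
$b$. This mode takes all of $C_{d-1}$, together with those lines of $R_d$
and $C_d$ whose index has $d$th bit $b$. The other clauses have one mode,
containing all lines of their nodes.

\begin{lemma}[Descents]\label{lem:descent}
All modes of a descent are sound. An assignment to linked pairs that
avoids its forbidden matrices makes $(R,C)$ true. If the same index is
chosen in all its nodes, then the chosen lines of each clause lie in a
mode and occur in the specified order.
\end{lemma}
\begin{proof}
In $V_d$, the column of index $w$ is true exactly on the rows of position
at least $\lo_{d-1}(w)$. In a mode of $W_d$, the indices taken from $R_d$
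and $C_d$ have the same $d$th bit. Hence the row of index $v$ is true
exactly on the columns of position at most $\hi_{d-1}(v)$. These threshold
descriptions exclude the forbidden matrices. All cells of $(R_0,C_0)$ are
true, so $U$ is sound as well.

The clauses $U,V_1,W_1,V_2,\dots$ successively force the pairs
$(R_0,C_0)$, $(R_1,C_0)$, $(R_1,C_1)$, $(R_2,C_1),\dots$ to be true. The
last assertion follows from $\lo_{d-1}(w)\le\lo_d(w)$,
$\hi_d(w)\le\hi_{d-1}(w)$ and the rule for ties.
\end{proof}

In a descent, the cells of $(R,C)$ are true when $v\ge w$. A \emph{mirror
descent} is a descent built in the reflected coordinates $z\mapsto m-1-z$,
for both indices and positions. Lemma~\ref{lem:descent} applies to it, and
its cells in $(R,C)$ are true when $v\le w$.

\subsection{A triangular frame}
\begin{lemma}[Triangular submatrices]\label{lem:triangle}
Let $H$ have at least $r_0=2^{2(5c)^4}$ distinct rows. After possibly
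complementing $H$ and reversing either axis, there are rows
$\alpha_1<\dots<\alpha_{5c}$ and columns $\beta_1<\dots<\beta_{5c}$ with
\[
 H(\alpha_p,\beta_q)=1\quad(p<q),\qquad H(\alpha_q,\beta_q)=0.
\]
\end{lemma}
\begin{proof}
Start with $r_0$ distinct rows. Choose a column that is nonconstant on the
current set of rows, and split the set according to this column. Record
the column and one row of the smaller part, and continue in the larger
part. This gives $2(5c)^4$ recorded pairs. In each recorded column, all
rows recorded later have the entry opposite to that of its own row. In
particular, the recorded columns are distinct.

Keep half of the pairs, all with the same entry, and complement $H$ if
necessary to make this entry zero. Number them in reverse order of
recording. Two applications of the Erd\H os--Szekeres theorem leave $5c$
pairs whose rows and whose columns are both monotone. Reverse the axes as
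needed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:blowup}, it suffices to treat reduced $H$ and to give
one rectangular host for each $h$. The statement is invariant under
complementation and reversal. We may therefore take the lines of
Lemma~\ref{lem:triangle} and put
\[
 s=4c,\qquad a_p=\alpha_p,\qquad b_q=\beta_{q+c}\qquad(1\le p,q\le s).
\]
Then $H(a_p,b_q)$ is one for $p<q+c$ and zero for $p=q+c$, so this is a
frame.

By (P1), the cells $(a_{c+2},b_2)$ and $(a_{c+2},b_3)$ place $(0)$ and
$(1)$. Apply (P2) to the columns $b_3,b_{2c+4}$, with $y=a_{c+2}$ and
$z=a_{c+3}$. This places
$\left(\begin{smallmatrix}1\\0\end{smallmatrix}\right)$. Apply (P2) to the
rows $a_{c+1},a_{3c+2}$, with $y=b_{2c+3}$ and $z=b_1$. This places
$(0\ \,1)$.

The system has one increasing region on each axis. Start with nodes $R,C$.
Add a descent to $(R,C)$ with $\T=1$, followed by a mirror descent to
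$(R,C)$ with $\T=0$. The two descents share no other nodes. They prescribe
the values $\ind[v\ge w]$ and $\ind[v>w]$, respectively, on $(R,C)$; we
use the first. The system has $4h+2$ clauses, satisfies (T), and forbids
only the four matrices placed above.

One descent forces $(R,C)$ to be one and the other forces it to be zero,
which proves (C1). Choosing the same uniform index in all nodes proves
(C2). By Proposition~\ref{prop:distance} and Lemma~\ref{lem:size}, the
host $A$ has $\dist_H(A)=\Omega_H(h^{-2})$.

On every linked pair of nodes, the values are nondecreasing downwards and
nonincreasing to the right. By Lemma~\ref{lem:size}, no column of $A$ has
a one above a zero within a row class, and no row has a zero to the left
of a one within a column class. For $p<q$, however, column $\beta_q$ shows
a one above a zero on $\alpha_p,\alpha_q$, and row $\alpha_p$ shows a zero
to the left of a one on $\beta_p,\beta_q$. Thus a class contains at most
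one frame line of any copy, and the frame is separated.

The modes of the first descent are sound. Those of the second would be
sound if the $m$ cells $((R,w),(C,w))$ were changed to zero. By
Proposition~\ref{prop:copies}, every copy of $H$ contains one of these
cells. If $A$ has size $n_1\times n_2$, it follows that
\[
 \delta_H(A)\le\frac{k\ell m}{n_1n_2}\le k\ell\,2^{-h}.\qedhere
\]
\end{proof}

\section{Hidden matchings and arbitrary testers}\label{sec:test}
The copies in the preceding host are rare, but they lie at known
locations. We now build a system whose violations lie along a random
matching between row indices and column indices.

\subsection{A frame with enough placements}
We include a proof of the following standard fact.

\begin{lemma}[Ordered universality]\label{lem:universal}
For every binary matrix $M$ there is $d_0$ such that every matrix of
VC-dimension at least $d_0$ contains a copy of $M$.
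\end{lemma}
\begin{proof}
Let $M$ be $a\times b$. Choose an integer $N>b2^a\ln(2b)$ and put
$d_0=aN$. Take $d_0$ rows and $2^{d_0}$ columns displaying every vector
once. Divide these columns into $b$ consecutive groups, each of size at
least $2^{d_0}/(2b)$. Divide the rows into $N$ sets of size $a$.

If a group misses some vector on each of $t$ of these sets, then its size
is at most $(1-2^{-a})^t2^{d_0}$. This forces $t\le2^a\ln(2b)$. Hence
there is a set of rows on which every group displays every vector. Choose
the $j$th column of $M$ from the $j$th group.
\end{proof}

Put $\tau=2c+2$ and $s=6\tau$. Let $M_0$ be the $s\times s$ matrix whose
entries are one, except for zeros at $(u\tau,q\tau)$ with $1\le u\le5$ and
$q\in\{1,2\}$. Extend it to a matrix $M$ by adding columns that display
all vectors on the rows of $M_0$, and rows that display all vectors on the
columns of $M_0$. Fill the remaining entries arbitrarily. The constant
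$d_0$ of Theorem~\ref{thm:test} is the one that Lemma~\ref{lem:universal}
gives for $M$. In a pattern containing $M$, the lines of $M_0$ form a
frame.

\begin{lemma}[Placements]\label{lem:placements}
This frame admits placements of both $1\times1$ matrices, of all
nonconstant $2\times1$ and $1\times2$ matrices, and of some $2\times2$
matrix with an odd number of ones.
\end{lemma}
\begin{proof}
For the $1\times1$ matrices use (P1) at $(a_\tau,b_\tau)$ and
$(a_\tau,b_{\tau+1})$. For the $2\times1$ matrices use (P2) with the
columns $b_\tau,b_{2\tau}$, with $z=a_\tau$ and $y=a_{\tau\pm1}$. The
$1\times2$ matrices are obtained with the axes interchanged.

For the last assertion, let $J_q$ be the interval from $b_{q\tau}$ to
$b_{q\tau+1}$, and let $S_q$ consist of its two endpoints. Let $I_u$ be
the interval from $a_{u\tau}$ to $a_{u\tau+1}$. For each $u\le5$, apply
Lemma~\ref{lem:transition} with $y=a_{u\tau}$ and $z=a_{u\tau+1}$. We
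obtain $q(u)$ and neighbours $i_u,i'_u\in I_u$, each with a one far from
$J_{q(u)}$. These two rows have different parities on $S_{q(u)}$, so they
differ in exactly one column $e(u)\in S_{q(u)}$.

There are four possibilities for $e(u)$. Hence $e(u_1)=e(u_2)$ for some
$u_1\ne u_2$; put $q=q(u_1)=q(u_2)$. Apply Lemma~\ref{lem:transition} with
the axes interchanged, using the intervals $I_{u_1},I_{u_2}$ and their
subsets $\{i_u,i'_u\}$. Take $y=e(u_1)$, and let $z$ be the other column
of $S_q$. We obtain $u\in\{u_1,u_2\}$ and neighbours $j,j'\in J_q$, each
with a one far from $I_u$. Rows $i_u,i'_u$ differ in column $j$ and agree
in column $j'$. These four lines form the required placement.
\end{proof}

\subsection{The key system}
Let $\rho,\kappa:Z\to\{0,1\}^{3h}$ be any functions. We call their values
the \emph{row keys} and the \emph{column keys}. The row axis consists of a
key region followed by an auxiliary region, both decreasing. The column
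axis consists of an auxiliary region followed by a key region, both
increasing. Outside descents, positions equal indices. As before, $v$
denotes a row index and $w$ a column index. Unless stated otherwise, a
clause has one mode, containing all lines of its nodes.

For $0\le j\le3h$, take a row node $K_j$ and a column node $L_j$ in the
key regions. In the pairs $(K_j,L_j)$ and $(K_{j+1},L_j)$, a cell is true
exactly when $\rho(v)$ and $\kappa(w)$ agree in their first $j$ bits. For
$1\le j\le3h$, take a row node $X_j$ and a column node $Y_j$ in the
auxiliary regions. In the four \emph{equality pairs}
\[
 (X_j,L_{j-1}),\qquad(X_j,L_j),\qquad(K_j,Y_j),\qquad(K_{j-1},Y_j),
\]
a cell is true exactly when $v=w$. Put
\[
 \Gamma=\begin{pmatrix}\T&\F\\\T&\T\end{pmatrix}.
\]
A clause forbidding $\Gamma$ forces its upper-right pair to be true
whenever the other three are true. The list of clauses is as follows.
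\begin{enumerate}[itemsep=2pt]
\item The \emph{final clause} forbids $(\T)$ on $(K_{3h},L_{3h})$.
\item For $j=3h,\dots,1$, take two clauses forbidding $\Gamma$. The
\emph{column step} has row nodes $K_j,X_j$ and column nodes
$L_{j-1},L_j$. It has a mode for each bit $b$, in which $K_j$ and $L_j$
are restricted to the lines whose key has $j$th bit $b$. It is followed by
the \emph{row step}, with row nodes $K_j,K_{j-1}$ and column nodes
$Y_j,L_{j-1}$.
\item A clause forbids $(\F)$ on $(K_0,L_0)$.
\item For each equality pair $(R,C)$, add new nodes $R'$ and $C'$ in the
regions of $R$ and $C$. Add a \emph{joining clause} forbidding $\Gamma$,
with row nodes $R,R'$ and column nodes $C',C$. Then add a clause
forbidding $(\F)$ on $(R',C')$, a mirror descent to $(R,C')$, and a
descent to $(R',C)$. All cells of $(R',C')$ are true. The cells of
$(R,C')$ and $(R',C)$ have the values given by their descents.
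\end{enumerate}
There are $O(h^2)$ clauses. In this order, each clause shares at most one
node on each axis with the earlier ones. A node $K_j$ lies in at most nine
clauses: three in items 1--3, and three for each of at most two equality
pairs. Every other node lies in at most seven. Thus (T) holds.

\begin{lemma}[Disjoint keys and matched keys]\label{lem:keys}
If no row key equals a column key, then all modes are sound. If
$\kappa\circ\pi=\rho$ for a permutation $\pi$ of $Z$, then the system is
contradictory.
\end{lemma}
\begin{proof}
Suppose first that the keys are disjoint. The final clause is then sound.
So are the descents and the clauses forbidding $(\F)$. For the remaining
clauses, take rows $\xi<\xi'$ and columns $\eta<\eta'$ of one mode.
Suppose that $(\xi,\eta)$, $(\xi',\eta)$ and $(\xi',\eta')$ are true. We
must show that $(\xi,\eta')$ is true.

In a joining clause, a cell is true exactly when
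\[
 (\text{its row is in }R\ \Rightarrow\ v\le w)
 \quad\text{and}\quad
 (\text{its column is in }C\ \Rightarrow\ v\ge w).
\]
The directions of the regions give $v(\xi)\ge v(\xi')$ and
$w(\eta)\le w(\eta')$. If $\xi\in R$, then
$v(\xi)\le w(\eta)\le w(\eta')$. If $\eta'\in C$, then
$v(\xi)\ge v(\xi')\ge w(\eta')$. So $(\xi,\eta')$ is true.

In a mode of column step $j$, a cell in a key row is true exactly when the
keys agree in their first $j-1$ bits, whichever node contains its column.
A cell in an auxiliary row is true exactly when the indices agree. If
$\xi'$ is auxiliary, then $\eta$ and $\eta'$ have the same index, so $\xi$
has equal values on them. Otherwise both rows are key rows, and the claim
follows from the transitivity of agreement of prefixes.

The row step is similar. If $\eta$ is auxiliary, then $\xi$ and $\xi'$
have the same index, so they have equal values on $\eta'$. Otherwise both
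columns are key columns, and transitivity applies again. This proves the
first assertion.

Now consider an assignment to linked pairs that avoids the forbidden
matrices of items 2--4. By Lemma~\ref{lem:descent} and the joining
clauses, all equality pairs are true. Starting from $(K_0,L_0)$, the row
and column steps make $(K_j,L_{j-1})$ and $(K_j,L_j)$ true for each $j$.
The final clause is therefore violated, which proves (C1).

For (C2), choose $v\in Z$ uniformly. Use the index $v$ in the key row
region and the auxiliary column region. Use $\pi(v)$ in the other two
regions. Each chosen line is uniform on its node. All nodes of a descent
receive the same index, so Lemma~\ref{lem:descent} applies. In each column
step, the chosen lines lie in a common mode because
$\kappa(\pi(v))=\rho(v)$. The required orders outside descents follow from
the order of the regions and the rule for ties.
\end{proof}

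\subsection{The query lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:test}]
Let $H'$ be the reduction of $H$. It has VC-dimension at least $d_0$, so
it contains $M$ and Lemma~\ref{lem:placements} applies to it. The placed
$2\times2$ matrix has three equal entries. Encode $\T$ by their value.
Reverse the axes of the key system as needed, together with the orders
specified in its clauses, so that $\Gamma$ becomes this placed matrix. All
other forbidden matrices are among those of Lemma~\ref{lem:placements}.
Let $A_{\rho,\kappa}$ be the resulting host for $H'$.

We check that the frame is separated. Fix eight rows of one class. On each
linked pair of system nodes, the values are given by a comparison, an
equality of labels, or a constant. The columns of a linked node therefore
display at most nine vectors on these rows. All other columns are constant
on them, by Lemma~\ref{lem:size}. At most $20\cdot9+2<2^8$ vectors occur
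in total, whereas $H'$ displays all $2^8$ vectors on any eight frame rows.
The argument for columns is the same.

The dimensions of $A_{\rho,\kappa}$ and the order of its lines do not
depend on the keys. Fix any sufficiently large $\lambda$, and consider the
square matrices $A_{\rho,\kappa}^{(\lambda)}$. Lemma~\ref{lem:keys},
Propositions~\ref{prop:distance} and \ref{prop:copies}, and
Lemmas~\ref{lem:size} and \ref{lem:blowup} give the following facts, for
some $\gamma_0>0$ depending only on $H$.
\begin{itemize}[itemsep=0pt]
\item If no row key equals a column key, the matrix is $H$-free.
\item If the column keys are a permutation of the row keys, its distance
from $H$-freeness is at least $\gamma_0h^{-4}$.
\end{itemize}
Given a small $\epsilon$, take the largest $h$ with
$\gamma_0h^{-4}\ge\epsilon$.

We finish with the usual collision argument, comparing two experiments. In
both, the row keys are independent and uniform, and $\pi$ is an
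independent uniform permutation of $Z$. In the first experiment, the
column keys are also independent and uniform, and $\pi$ is unused. In the
second, $\kappa=\rho\circ\pi^{-1}$. The first matrix is $H$-free with
probability at least $1-m^2/2^{3h}=1-1/m$. The second always has distance
at least $\epsilon$. The acceptance probabilities of an $\epsilon$-tester
in the two experiments thus differ by at least $1/3-1/m$.

An entry of the host depends on at most one row key and at most one column
key. These are $\rho(v)$ if its row is some $(K_j,v)$, and $\kappa(w)$ if
its column is some $(L_j,w)$. Consider a tester making at most $Q$
queries. Fix its random choices, and reveal the relevant keys with each
answer. A transcript then reveals the row keys on a set $Z_1$ and the
column keys on a set $Z_2$, where $|Z_1|,|Z_2|\le Q$.

If $\pi(Z_1)\cap Z_2=\varnothing$, then the pair consisting of this
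transcript and $\pi$ has probability $2^{-3h(|Z_1|+|Z_2|)}/m!$ in both
experiments. In the first experiment $\pi$ is independent of the
transcript, so these pairs have total probability at least $1-Q^2/m$.
Hence the acceptance probabilities differ by at most $Q^2/m$. The same
bound holds after averaging over the random choices of the tester.

It follows that $Q^2\ge m/3-1$. Thus $Q\ge2^{h/2-1}$ when $h\ge4$. Since
$h=\Theta_H(\epsilon^{-1/4})$ and $\lambda$ may be arbitrarily large, the
theorem follows.
\end{proof}

\appendix
\section{Background and interpretation}\label{app:context}
Polynomial removal has been classified in several other settings. Alon
\cite{Alon} proved that the non-induced removal lemma for a graph is
polynomial exactly when the graph is bipartite. Alon and Shapira \cite{AS}
proved that only finitely many graphs have a polynomial induced removal
lemma. Gishboliner and Tomon \cite{GT} determined the ordered graphs that
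have one. Those lower bounds rest on arithmetic constructions of Behrend
type. For binary matrices with the orders ignored, every pattern is easy
\cite{AFN}. Corollary~\ref{cor:rare}(ii) shows that, once the orders are
restored, patterns without repeated lines obey a finiteness theorem like
that of Alon and Shapira.

\subsection{Sampling and general testing}
For unordered graphs, Goldreich and Trevisan \cite{GoT} showed that any
tester can be replaced, at polynomial cost, by one that inspects a uniform
random induced subgraph. Their argument uses invariance under relabelling,
and it does not carry over to ordered structures in general; see
\cite{BF}. A lower bound on removal therefore does not by itself limit all
testers for a matrix pattern. The testing lower bound in \cite{OAI}
concerns algorithms that sample a uniform submatrix and reject only when
it contains a copy. Theorem~\ref{thm:test} places no such restriction on
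the algorithm.

\subsection{What remains open}
Our constants $r_0$ and $d_0$ are very large, and we have not tried to
optimize them. The classification is not complete below the threshold
$r_0$. That range contains both easy patterns, such as those with all rows
equal, and hard ones, such as the pattern of \cite{Wang}. It also contains
reduced patterns that are arbitrarily large in both directions, such as
checkerboards, about which our theorems say nothing. Finally, we do not
know whether the conclusion of Theorem~\ref{thm:test} holds for every
pattern of large rank.

\begin{thebibliography}{99}
\bibitem{Alon} N.~Alon, Testing subgraphs in large graphs,
\emph{Random Structures Algorithms} 21 (2002), 359--370.

\bibitem{ABE} N.~Alon and O.~Ben-Eliezer, Efficient removal lemmas for
matrices, \emph{Order} 37 (2020), 83--101; arXiv:1609.04235.

\bibitem{ABF} N.~Alon, O.~Ben-Eliezer and E.~Fischer, Testing hereditary
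properties of ordered graphs and matrices, \emph{Proc.\ FOCS} (2017),
848--858; arXiv:1704.02367.

\bibitem{AFN} N.~Alon, E.~Fischer and I.~Newman, Efficient testing of
bipartite graphs for forbidden induced subgraphs, \emph{SIAM J.\ Comput.}
37 (2007), 959--976.

\bibitem{AS} N.~Alon and A.~Shapira, A characterization of easily testable
induced subgraphs, \emph{Combin.\ Probab.\ Comput.} 15 (2006), 791--805.

\bibitem{BF} O.~Ben-Eliezer and E.~Fischer, Earthmover resilience and
testing in ordered structures, \emph{Proc.\ CCC} (2018), 18:1--18:35;
arXiv:1801.09798.

\bibitem{GS} L.~Gishboliner and A.~Shapira, Polynomial property testing,
arXiv:2508.16878 (2025).

\bibitem{GT} L.~Gishboliner and I.~Tomon, Polynomial removal lemmas for
ordered graphs, \emph{Combinatorial Theory} 2 (2022); arXiv:2110.03577.

\bibitem{GoT} O.~Goldreich and L.~Trevisan, Three theorems regarding
testing graph properties, \emph{Random Structures Algorithms} 23 (2003),
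23--57.

\bibitem{OAI} OpenAI, Polynomial removal fails for ordered binary
matrices, preprint, September 25, 2026, \url{github.com/openai/math}.

\bibitem{Wang} Z.~Wang, A four-by-four obstruction to polynomial removal
for ordered binary matrices, arXiv:2610.15370 (2026).
\end{thebibliography}
\end{document}
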